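\documentclass{article}
\usepackage{amsmath,amssymb,amsfonts}
\title{Covering times of a Brownian motion on the high dimensional sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\def\PP{\mathbb P}
\def\EE{\mathbb E}
\def\RR{\mathbb R}
\def\Sph{\mathbb S^n}
\def\eps{\epsilon}
\def\rad{\mathrm{rad}}
\def\qed{\hfill$\square$\medskip}

\begin{document}
\maketitle

\begin{abstract}
We find the time $T$ that a Brownian motion on the $n$-dimensional sphere needs to come within distance $\eps$ of every point, as $n\to\infty$, uniformly in $0<\eps\le\pi/2$. If $h$ is the mean hitting time of one cap and $\kappa=\max\{3,\sqrt n\cot\eps\}$, then $T/h=n\log\kappa+n\log\log\kappa+O(n)$. For $\eps\le\pi/2-C\sqrt{\log n/n}$, and in particular for every fixed $\eps<\pi/2$, the fluctuations of $T/h$ are of order one and follow the Gumbel law.
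\end{abstract}

\section{Introduction}

How long must a Brownian motion run on a sphere before it has passed close to every point? We study this question as the dimension tends to infinity, and we let the meaning of ``close'' depend on the dimension in an arbitrary way.

Let $X$ be the Brownian motion on $\Sph\subset\RR^{n+1}$, with generator $\frac12\Delta$. Write $d$ for the geodesic distance, $B(x,r)$ for the closed cap of radius $r$, and $\sigma$ for the uniform probability measure. For a compact set $K$, let $\rad(K)=\max_y d(y,K)$. The \emph{$\eps$-covering time} is
$$T=T_\eps=\inf\{t:\ \rad(X[0,t])\le\eps\}.$$
Its law does not depend on the starting point, so we start $X$ from $\sigma$. Let $h=h(\eps)$ be the expected time at which $X$ first hits a fixed cap of radius $\eps$. This is an explicit integral, see (\ref{hformula}). Finally, set
$$\kappa=\max\{3,\ \sqrt n\cot\eps\}.$$
Our first result locates the covering time at every radius.

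\begin{theorem}\label{main}
There is a universal constant $C>0$ such that, for every sequence $\eps=\eps_n\in(0,\pi/2]$,
$$\PP\left(\left|\frac Th-n\log\kappa-n\log\log\kappa\right|\le Cn\right)\to1\qquad\mbox{as } n\to\infty.$$
\end{theorem}

The second result gives the limit law, for all radii outside a shrinking neighbourhood of $\pi/2$.

\begin{theorem}\label{gumbel}
There is a universal constant $C_0>0$ such that the following holds. Suppose that $0<\eps_n\le\pi/2-C_0\sqrt{\log n/n}$, and let $m_n$ be a median of $T$. Then for every $s\in\RR$,
$$\PP(T\le m_n+sh)\to 2^{-e^{-s}}\qquad\mbox{as } n\to\infty.$$
\end{theorem}

\begin{remark}
\rm The two theorems place $m_n/h$ only within $O(n)$. The fluctuations are therefore much smaller than the uncertainty in the centering, and the proof of theorem \ref{gumbel} never computes the expected number of uncovered regions.
\end{remark}

Substituting the asymptotics of $h$ gives a single formula for all radii.

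\begin{corollary}\label{cor}
For large $n$ and all $\eps\in(0,\pi/2]$, $\EE[T]$ is of order $\log\kappa/(\kappa\sin^{n-1}\eps)$. If $n\to\infty$ and $\kappa\to\infty$, then both $\EE[T]$ and, in probability, $T$ are
$$(1+o(1))\,\sqrt{8\pi}\,\frac{\log\kappa}{\kappa\,\sin^{n-1}\eps}.$$
\end{corollary}

The problem was previously understood at its two ends. Matthews \cite{Ma}, motivated by Asimov's Grand Tour \cite{As}, found the leading order of $\EE[T]$ when $n$ is fixed and $\eps\to0$. For fixed manifolds see also \cite{DPR,GH}, and \cite{DRZ} for the limit law on the two-dimensional torus. At the other end, $T_{\pi/2}$ is the time at which the convex hull of the path absorbs the origin. Eldan \cite{El} proved that $c/\log n\le\EE[T_{\pi/2}]\le C\log n$. The corresponding absorption problem for random walks was then solved, up to constants in the exponent by Tikhomirov and Youssef \cite{TY}, and exactly for symmetric walks in general position by Kabluchko, Vysotsky and Zaporozhets \cite{KVZ}. Kabluchko's recent formula for the Ornstein--Uhlenbeck process \cite{Ka} implies that $T_{\pi/2}\to2$.

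Eldan observed that the contrast between his bound and that of Matthews points to a phase shift as $\eps$ approaches $\pi/2$. Corollary \ref{cor} describes this shift. The expected covering time is bounded exactly when $\pi/2-\eps=O(n^{-1/2})$, and it is polynomial in $n$ exactly when $\pi/2-\eps=O(\sqrt{\log n/n})$.

The closest results in between concern independent centers. Janson \cite{Ja} proved the Gumbel law for random balls in a fixed dimension. In high dimension, the density $\frac12n\log n$ appears in the work of Dumer \cite{Du} and of Bukh, Gao, Liu, Pikhurko and Sun \cite{BG}. The factor $\log\kappa$ appears in the capacity of the negative perceptron found by Montanari, Zhong and Zhou \cite{MZZ}.

Our proof cuts the path into pieces and first treats the pieces as independent. In high dimension, every count over a net loses a factor $e^{O(n)}$, so the method of moments does not give a limit law directly. We expose the pieces in two rounds, as Belius \cite{Be} did on the discrete torus. In the second round, an inequality from reliability theory \cite{BEM} forces every remaining hole to be filled at rate $1+o(1)$. A covariance identity, in the spirit of Chatterjee's relation between chaos and concentration \cite{Ch}, shows that the first round contributes no random shift. To join the pieces into one path we use conformal maps of the sphere to rule out very small holes. Near $\pi/2$ we combine a second moment bound with concentration, an idea that goes back to Frieze \cite{Fr}.

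\medskip
Section \ref{secpiece} contains the estimates for one piece of the path, and section \ref{secpoisson} treats independent pieces. Theorem \ref{gumbel} is proved in section \ref{secglue}. Theorem \ref{main} and corollary \ref{cor} are proved in section \ref{sechemi}. Section \ref{secremarks} describes what remains open.

The letters $c,C$ stand for positive universal constants that may change from line to line, and $f\asymp g$ means $cg\le f\le Cg$. All limits are as $n\to\infty$, and $n$ is always large. We write ``w.h.p.'' for ``with probability tending to one''.

\section{A Single Piece of the Path}\label{secpiece}

In this section we estimate how a short piece of the path covers one point, a small cap, and a pair of points. We assume $\kappa\ge\kappa_0$ for a large constant $\kappa_0$, and put
$$\Lambda=n\log\kappa,\qquad \ell=\frac1{\kappa\log\kappa},\qquad u_0=n\log(1/\ell).$$
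A \emph{piece} is a stationary Brownian path of duration $L$. We work in one of two regimes:
\begin{itemize}
\item[(I)] $\kappa\ge C_0\sqrt{\log n}$ and $\Lambda^{10}\le L\le2\Lambda^{10}$;
\item[(II)] $\kappa_0\le\kappa\le C_0\sqrt{\log n}$ and $L=\kappa^{20}/n$.
\end{itemize}
The error terms will be of order $\zeta=1/(nL)$, and $\zeta\le(\log\kappa)^{-10}$ in both regimes. We also use a large constant $C_1$ and a small constant $c_0$. The order of choice is $C_1$, then $c_0$, then $C_0$ and $\kappa_0$.

\subsection{Hitting a cap}

Let $J(t)=\int_t^\pi\sin^{n-1}$ and $I=J(0)\sim\sqrt{2\pi/n}$. Solving the radial equation for the mean hitting time gives
\begin{equation}\label{hformula}
h(r)=\frac2I\int_r^\pi\frac{J(t)^2}{\sin^{n-1}t}\,dt.
\end{equation}
The scale function of the radial process is
$$\psi(r)=\int_r^{\pi/2}\sin^{1-n}t\,dt=\int_0^{\cot r}(1+t^2)^{(n-3)/2}dt.$$
An increasing function $f\ge0$ satisfies $\frac1a\int_0^atf\le\int_0^af\le\frac2a\int_0^atf$. Hence
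\begin{equation}\label{psi}
\tfrac12\le(n-1)\cot r\,\sin^{n-1}r\;\psi(r)\le2,
\end{equation}
where the upper bound holds for all $r<\pi/2$ and the lower bound holds if $\sqrt n\cot r\ge2$.

In (\ref{hformula}), the range $[\pi/2,\pi]$ contributes an amount of order $1/n$. The rest lies between $I\psi(r)/2$ and $2I\psi(r)$. Therefore
\begin{equation}\label{horder}
nh\asymp\frac1{\kappa\sin^{n-1}\eps}=\frac1\kappa\left(1+\frac{\kappa^2}n\right)^{(n-1)/2}.
\end{equation}
When $\kappa\to\infty$, the integral defining $\psi(\eps)$ concentrates at $t=(1-o(1))\cot\eps$, and on the corresponding range of angles $J\sim I$. In that case
\begin{equation}\label{hasym}
nh\sim\frac{\sqrt{8\pi}}{\kappa\sin^{n-1}\eps}.
\end{equation}
By (\ref{horder}), we have $h\le e^\Lambda$, and $L/h\le\zeta$ in both regimes. (In regime (I), consider $\kappa\le n$ and $\kappa>n$ separately.)

From (\ref{psi}) we also get $-\psi'/\psi\ge\frac{n-1}2\cot r$, and $-h'/h\le4\sin^{1-n}r/\psi(r)\le8n\cot r$ when $\sqrt n\cot r\ge2$. Integrating,
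\begin{equation}\label{ratios}
\frac{\psi(r)}{\psi(\eps)}\le\left(\frac{\sin\eps}{\sin r}\right)^{\frac{n-1}2}\ (\eps\le r\le\tfrac\pi2),\qquad
\frac{h(\eps)}{h(r)}\ge\left(\frac{\sin r}{\sin\eps}\right)^{8n}\ (r\le\eps).
\end{equation}

Next we recall an argument of Aldous and Brown \cite{AB}. Let $H$ be the hitting time of a cap of radius $r\le\eps$. Let $\lambda$ and $\phi$ be the principal Dirichlet eigenvalue and normalized eigenfunction of $-\frac12\Delta$ outside the cap. The spectral gap of the sphere is $n/2$, so $(\int\phi\,d\sigma)^2\ge1-2\lambda/n$. The spectral expansion then gives
\begin{equation}\label{AB}
(1-2\lambda/n)e^{-\lambda t}\le\PP(H>t)\le e^{-\lambda t},\qquad 1-2\lambda/n\le\lambda h(r)\le1.
\end{equation}
Let $W$ be the closed $\eps$-neighbourhood of a piece, and let $p=\PP(x\in W)$. Let $R$ be the distance from $x$ to the piece. By (\ref{AB}), $\PP(R\le r)=(1+O(\zeta))L/h(r)$ for $r\le\eps$. With (\ref{ratios}), we obtain
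\begin{equation}\label{pvalue}
p=(1+O(\zeta))L/h\le2\zeta,\qquad\sigma(B(x,\eps))\le C\zeta p,
\end{equation}
\begin{equation}\label{depth}
\PP(R\le r\mid x\in W)\ge(\sin r/\sin\eps)^{8n}-C\zeta\qquad(r\le\eps).
\end{equation}

\subsection{Covering a small cap}

The next lemma says that a cap of radius $\eta/\kappa$ is almost as easy to cover as its center. A plain comparison of radii would give this only for caps smaller by a factor $\sqrt n$.

\begin{lemma}\label{local}
Let $x\in\Sph$ and $1/\log\kappa\le\eta\le1$. There is a family of at most $5^n$ positive functions $f$ of a piece with the following properties.
\begin{itemize}
\item[(i)] $f=1$ if $x\notin W$, and $\EE[f^\alpha\mid x\in W]\le C\eta$ for $1\le\alpha\le2$.
\item[(ii)] If finitely many pieces fail to cover $B(x,\eta/\kappa)$, then for some $f$ in the family, the product of $f$ over these pieces is at least $1$.
\end{itemize}
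\end{lemma}

\noindent\textbf{Proof:} Put $\delta=\eta/\kappa$. Write the first point of the piece that is nearest to $x$ as $x\cos R+\omega\sin R$. By symmetry, $\omega$ is uniform on the unit sphere of $x^\perp$ and independent of $R$. Define
$$\xi=\frac{\sqrt n}{2\delta\sin\eps}\Big(\cos R-(1+\delta^2)\cos\eps\Big)_+ .$$
Fix a $\frac12$-net of the unit sphere of $x^\perp$ with at most $5^n$ points. For $e$ in this net, set
$$f_e=\exp\left(\tfrac14\xi\sqrt n\langle e,\omega\rangle-\tfrac18\xi^2\right).$$

Suppose that $y=x\cos t+e'\sin t\notin W$, where $t\le\delta$. Then
$$-\tan t\,\sin R\,\langle e',\omega\rangle>\cos R-\frac{\cos\eps}{\cos t}.$$
Since $1/\cos t\le1+\delta^2$ and $\tan t\le2\delta$, this gives $-\sqrt n\langle e',\omega\rangle\ge\xi$ whenever $\xi>0$. If several pieces all miss $y$, it follows that $|\sum_i\xi_i\sqrt n\,\omega_i|\ge\sum_i\xi_i^2$. Some $e$ in the net then satisfies $\sum_i\xi_i\sqrt n\langle e,\omega_i\rangle\ge\frac12\sum_i\xi_i^2$, which is (ii).

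For (i), note that $\xi=0$ if $x\notin W$. The bound $\EE e^{a\sqrt n\langle e,\omega\rangle}\le e^{a^2/2}$ gives $\EE[f_e^\alpha\mid R]\le e^{-\xi^2/16}$. Let $w\ge0$ and $A=\eta^2+2w\eta$. The event $\xi\le w$ means that $\cos R\le(1+A/\kappa^2)\cos\eps$. If $A\le1$, it implies $\sin^2R\ge(1-3A/n)\sin^2\eps$. Thus (\ref{depth}) yields
$$\PP(\xi\le w\mid x\in W)\le12A+C\zeta\le C\eta(1+w),$$
and this bound is trivial if $A>1$. Integrating over $w$ proves (i). \qed

\subsection{Covering two points}

For $d(x,y)=\theta$, define $\rho(\theta)=\PP(y\in W\mid x\in W)$.

\begin{lemma}\label{two}
One has
$$\rho(\theta)\le4\left(1+\frac{\kappa^2\theta^2}{16n}\right)^{-n/6}+C\zeta\le\frac{400}{\kappa^2\theta^2}+C\zeta,$$
and $1-\rho(\theta)\ge c\min\{1,\kappa\theta\}-C\zeta$ for $\theta\le\pi/2$.
\end{lemma}

\noindent\textbf{Proof:} Let $H_x,H_y$ be the hitting times of the two caps of radius $\eps$. The probability that $H_y\le L$ decreases with the initial distance $r$ from $y$. It is therefore at most $2p$ for $r\ge\pi/2$. By (\ref{ratios}), it is always at most $G(r)+2p$, where
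$$G(r)=\min\{1,(\sin\eps/\sin r)^{(n-1)/2}\}\,\mathbf 1_{r\le\pi/2}.$$
Given $0<H_x\le L$, the point $X_{H_x}$ is uniform on $\partial B(x,\eps)$. Its distance $r$ from $y$ satisfies
$$\cos r=\cos\eps\cos\theta+\omega_1\sin\eps\sin\theta,$$
where $\omega_1$ is a coordinate of a uniform point of $\mathbb S^{n-1}$. By the symmetry between $x$ and $y$, the strong Markov property and (\ref{pvalue}), we get $\rho\le2\EE[G(r)]+C\zeta$.

Put $a=\kappa^2\theta^2/(16n)$. The event $\omega_1>\frac12\cot\eps\tan(\theta/2)$ has probability at most $e^{-na/2}$. Outside this event, $\cos r\le\cos\eps\cos^2(\theta/2)$. Hence either $r>\pi/2$ or $\sin^2r\ge(1+a)\sin^2\eps$. This proves the upper bound.

For the other bound we may assume $\theta>0$. Let $E=\{0<H_x<H_y,\ H_x\le L\}$. Ties at positive times have probability zero, so symmetry and (\ref{pvalue}) give $\PP(E)\ge0.45p$. On $E$ we have $r>\eps$, and the law of $X_{H_x}$ restricted to $E$ is at most $p$ times the uniform law. The density of $\omega_1$ is at most $\sqrt n$. So, with probability at least $p/5$, the event $E$ holds together with
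$$\cos r\le\cos\eps-\frac{\sin\eps\sin\theta}{4\sqrt n}.$$
In that case either $r>\pi/2$ or $\sin^2r\ge(1+\kappa\sin\theta/(4n))\sin^2\eps$. Thus $G(r)\le1-c\min\{1,\kappa\theta\}$, and the strong Markov property at $H_x$ completes the proof. \qed

Let $\theta_0=c_0$ if $\kappa\le n$, and $\theta_0=\kappa^{-1/4}$ if $\kappa>n$. For large $C_0$ and $\kappa_0$, the lemma gives, in both regimes,
\begin{equation}\label{far}
\bar\rho:=\sup_{\theta\ge\theta_0}\rho(\theta)\le C\zeta.
\end{equation}
Fix a maximal $\ell$-separated set $\mathcal N\subset\Sph$. By comparison of volumes, a cap of radius $\theta$ contains at most $(1+2\theta/\ell)^n$ of its points, and $e^{u_0}\le|\mathcal N|\le C^ne^{u_0}$.

\begin{lemma}\label{sum}
For $x\in\Sph$, $\Lambda/2\le v\le2\Lambda$, $D\ge0$ and $\theta\ge\kappa^{-1/4}$,
$$\sum_{x'\in\mathcal N:\ D\ell\le d(x,x')\le\theta}e^{v\rho(d(x,x'))}\le C^n\left(e^{v-cnD}+\theta^ne^{u_0}\right).$$
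\end{lemma}

\noindent\textbf{Proof:} Write $r=d(x,x')$, and apply lemma \ref{two} in three ranges.

If $j\ell\le r<(j+1)\ell$ and $r\le100/\kappa$, then $v(1-\rho)\ge cnj$. These terms contribute at most $\sum_{j\ge\lfloor D\rfloor}(2j+3)^ne^{v-cnj}\le C^ne^{v-cnD/2}$.

If $100/\kappa\le r\le\kappa^{-1/2}$, then $v\rho\le\Lambda/5$. There are at most $3^ne^{u_0-\Lambda/2}$ such terms, so they contribute at most $3^n\theta^ne^{u_0}$.

If $r\ge\kappa^{-1/2}$, then $v\rho\le n$, and there are at most $(3\theta)^ne^{u_0}$ terms. \qed

Take $D=0$ and $\theta=\theta_0$, and average the lemma over $x$. For larger distances use (\ref{far}). If $C_1$ is large and $c_0$ is small, we get
\begin{equation}\label{second}
\int e^{u\rho(d(x,y))}\,d\sigma(y)\le e^{Cu\zeta}+o(1)\qquad\mbox{for } u=u_0-C_1n.
\end{equation}

\section{The Poisson Setting}\label{secpoisson}

Here we prove the Gumbel law for independent pieces. We work in regime (I), where $\kappa\to\infty$ and $\Lambda\zeta\to0$.

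Let $\nu$ be the law of a piece divided by $p$, so that $\nu(x\in W)=1$. A \emph{cloud of level $u$} is a Poisson process of pieces with intensity $u\nu$. Let $U_u$ be the open set that it leaves uncovered, and let $F_L(u)=\PP(U_u=\emptyset)$.

\begin{theorem}\label{poisson}
Let $b_L$ satisfy $F_L(b_L)=1/2$. Then $|b_L-u_0|\le C_1n$, and $F_L(b_L+s)\to2^{-e^{-s}}$ for every $s\in\RR$.
\end{theorem}

We use two standard facts about Poisson processes \cite[Chapters 19 and 20]{LP}. The first is the Harris--FKG inequality: increasing functions are positively correlated. The second is the perturbation formula: for bounded $\Phi$, the derivative of $\EE\Phi$ with respect to the level is the $\nu$-integral of the expected change of $\Phi$ when one piece is added.

We call two clouds of level $u$ \emph{$v$-coupled} if they consist of a common cloud of level $v$ and two independent private clouds of level $u-v$. Their uncovered sets are denoted by $U$ and $U'$.

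\begin{lemma}\label{soft}
Let $A,A'\subset\Sph$ be open.
\begin{itemize}
\item[(i)] The function $q(t)=\PP(A\cap U_t\ne\emptyset)$ satisfies $0\le-q'\le q$, and $q(t)^{1/t}$ is non-increasing. In particular, $F_L$ is $1$-Lipschitz.
\item[(ii)] For $v$-coupled clouds of a fixed level, let $V=A\cap U$, $V'=A'\cap U'$ and $g(v)=\PP(V\ne\emptyset,\,V'\ne\emptyset)$. Then
$$g'(v)=\EE\left[\mathbf 1_{\{V\ne\emptyset,\,V'\ne\emptyset\}}\,\nu(W\supset V\cup V')\right].$$
Moreover, $\nu(W\supset V\cup V')\le\rho(d(y,y'))$ for any $y\in V$ and $y'\in V'$.
\end{itemize}
\end{lemma}

\noindent\textbf{Proof:} Adding a piece changes $\mathbf 1_{\{V\ne\emptyset\}}$ exactly when $\emptyset\ne V\subset W$. For a given $V$, such pieces have $\nu$-measure at most $1$. This gives the bound on $q'$.

In (ii), raising $v$ raises the common level and lowers both private levels. The three resulting terms add up to the product of the changes of $\mathbf 1_{\{V\ne\emptyset\}}$ and $\mathbf 1_{\{V'\ne\emptyset\}}$. This is the stated formula.

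The monotonicity in (i) is the property of increasing failure rate on average \cite{BEM}. To prove it, split a cloud of level $kt$ into $k$ independent clouds of level $t$. If together they fail to cover $A$, then so do any $k-1$ of them. The Loomis--Whitney inequality for product measures \cite{Fi} states that $\EE\prod_{i=1}^kf_i\le\prod_i\|f_i\|_{k-1}$ whenever $f_i\ge0$ does not depend on the $i$-th coordinate. Hence $q(kt)^{1/k}\le q((k-1)t)^{1/(k-1)}$. Iterating handles two levels with a rational ratio, and continuity handles the rest. \qed

\noindent\textbf{Proof of theorem \ref{poisson}:}

\emph{Step 1: first and second moments.} Consider a Poisson process of pieces with intensity $\mu\le u\nu$. Apply lemma \ref{local} and the identity $\EE\prod f=\exp\int(f-1)\,d\mu$. This gives
\begin{equation}\label{cell}
\PP\big(B(x,\eta/\kappa)\mbox{ is not covered}\big)\le5^n\exp\big(C\eta u-\mu(x\in W)\big).
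\end{equation}
Take $\eta=1/\log\kappa$ and sum over $x\in\mathcal N$. For $u\le2\Lambda$ we get $1-F_L(u)\le C^ne^{u_0-u}$.

In the other direction, $\EE[\sigma(U_u)^2]/(\EE\,\sigma(U_u))^2$ is the integral in (\ref{second}). By the Cauchy--Schwarz inequality, for $C_1$ large,
\begin{equation}\label{window}
F_L(u_0-C_1n)\to0,\qquad F_L(u_0+C_1n)\to1.
\end{equation}

Now take $v$-coupled clouds of level $u\le2\Lambda$ and $x,x'\in\mathcal N$. Apply (\ref{cell}) to $B(x,\ell)$, using the pieces of the first cloud that cover $x$. Apply it to $B(x',\ell)$, using all pieces of the second cloud except the common pieces that cover $x$. These two collections are independent, so
$$\PP\big(U\cap B(x,\ell)\ne\emptyset,\ U'\cap B(x',\ell)\ne\emptyset\big)\le C^ne^{-2u+v\rho(d(x,x'))}.$$
Let $Q$ be the expected number of pairs $(x,x')\in\mathcal N^2$ for which there exist $y\in U\cap B(x,\ell)$ and $y'\in U'\cap B(x',\ell)$ with $D\ell\le d(y,y')\le\theta$. By lemma \ref{sum}, if $\theta\ge\kappa^{-1/4}$, $v\le\bar v$ and $\Lambda/2\le\bar v\le2\Lambda$, then
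\begin{equation}\label{pairs}
Q\le C^ne^{u_0-2u}\left(e^{\bar v-cnD}+\theta^ne^{u_0}\right).
\end{equation}

Fix $a\in(0,1)$ and $s>0$, and choose $u$ with $F_L(u)=a$. By (\ref{window}), $|u-u_0|\le C_1n$. In the next three steps we show that
\begin{equation}\label{goal}
F_L(u+s)\to a^{e^{-s}}.
\end{equation}

\emph{Step 2: the holes left by the first round.} Put $\beta=n\sqrt{\log\kappa}$ and $u_1=u-\beta$. Let $\mathcal F$ be the $\sigma$-algebra generated by a cloud of level $u_1$. Use (\ref{pairs}) with level $u_1$, with $v=\bar v=u_1$, $\theta=\kappa^{-1/4}$ and $D=C_2\sqrt{\log\kappa}$. For a large constant $C_2$,
$$Q\le C^n\left(e^{\beta-cC_2\beta}+e^{2\beta-\Lambda/4}\right)\to0.$$
So w.h.p.\ no two points of $U_{u_1}$ are at a distance in $[D\ell,\kappa^{-1/4}]$. We work on this event. The set $U_{u_1}$ then splits into finitely many open sets $A_i$. Each of them lies in a cap of radius $D\ell$, and any two are at distance at least $\kappa^{-1/4}$.

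Add an independent cloud of level $t\in\{\beta,\beta+s\}$, and let $E_i$ be the event that it fails to cover $A_i$. Write
$$q_i(t)=\PP(E_i\mid\mathcal F),\qquad M(t)=\sum_iq_i(t).$$
We have $\kappa D\ell\to0$ and $\beta/n\to\infty$. Hence (\ref{cell}) gives $q_i(\beta)\le e^{-(1-o(1))\beta}$, uniformly in $i$. By lemma \ref{soft}(i),
$$e^{-s}q_i(\beta)\le q_i(\beta+s)\le q_i(\beta)^{1+s/\beta}\le e^{-s+o(1)}q_i(\beta).$$
Therefore
\begin{equation}\label{rate}
M(\beta+s)=e^{-s+o(1)}M(\beta).
\end{equation}

\emph{Step 3: the holes are filled almost independently.} Conditionally on $\mathcal F$, every family of indices satisfies
\begin{equation}\label{newman}
0\le\PP\Big(\bigcap_iE_i^c\Big)-\prod_i(1-q_i)\le\sum_{i<j}\mathrm{Cov}(\mathbf 1_{E_i},\mathbf 1_{E_j}).
\end{equation}
This is a form of Newman's inequality \cite{Ne}. It follows by induction from the Harris--FKG inequality, because both $Z=\prod_{i<j}\mathbf 1_{E_i^c}$ and $\sum_{i<j}\mathbf 1_{E_i^c}-Z$ are increasing.

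If $d(A_i,A_j)\ge\theta_0$, lemma \ref{soft}(ii) gives $g'\le\bar\rho g$. The covariance is then at most $(e^{t\bar\rho}-1)q_iq_j=o(1)q_iq_j$.

For the remaining pairs, bound the covariance by $\PP(E_i\cap E_j\mid\mathcal F)$. Distinct sets $A_i$ meet distinct caps $B(x,\ell)$. So the expected sum over these pairs is at most $Q$, taken with level $u_1+t$, with $v=\bar v=u_1+t$, $D=\kappa^{3/4}$ and $\theta=2\theta_0$. This is at most $C^n(e^{-cn\kappa^{3/4}}+\theta_0^n)$, which tends to $0$ if $c_0$ is small.

Fix a large $M_0$. If $M(t)\le M_0$, apply (\ref{newman}) to all indices. Otherwise, apply it to a subfamily whose $q_i$ have sum between $M_0$ and $M_0+1$. We have $\max_iq_i\to0$, and $M_0$ is arbitrary. It follows that
\begin{equation}\label{cond}
\PP(U_{u_1+t}=\emptyset\mid\mathcal F)-e^{-M(t)}\to0\quad\mbox{in probability.}
\end{equation}

\emph{Step 4: the first round leaves no random shift.} Use lemma \ref{soft}(ii) at level $u$, with $A=A'=\Sph$. The variance of $\PP(U_u=\emptyset\mid\mathcal F)$ equals $g(u_1)-g(0)$. For $v\le u_1$, apply (\ref{pairs}) with $\bar v=u_1$, $D=0$ and $\theta=\theta_0$:
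$$g'(v)\le\bar\rho+\PP\big(\exists\,y\in U,\ y'\in U':\ d(y,y')\le\theta_0\big)\le C\zeta+C^n(e^{-\beta}+\theta_0^n).$$
The right hand side is $o(1/\Lambda)$, so the variance tends to zero. By (\ref{cond}), $e^{-M(\beta)}\to a$ in probability. Now (\ref{rate}) and (\ref{cond}) give (\ref{goal}).

Taking $a=1/2$ proves the theorem for $s\ge0$. For $s<0$, choose $u$ with $F_L(u)=2^{-e^{-s}}$. Applying (\ref{goal}) with all positive shifts shows that $b_L=u+|s|+o(1)$. Since $F_L$ is $1$-Lipschitz, the proof is complete. \qed

\section{From Pieces to the Path}\label{secglue}

We remain in regime (I). Theorem \ref{gumbel} will follow from the next comparison.

\begin{proposition}\label{glue}
Let $t_1,t_2,t_3\in[h,2\Lambda h]$ depend on $n$. There is a choice of $L\in[\Lambda^{10},2\Lambda^{10}]$ such that $\PP(T\le t_j)=F_L(t_j/h)+o(1)$ for $j=1,2,3$.
\end{proposition}

We will join the pieces by short bridges and show that the bridges remove only a small fraction of the uncovered volume. The argument needs this volume not to be extremely small, which is the purpose of the following lemma. Put $\delta=e^{-\Lambda^2}$.

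\begin{lemma}\label{mobius}
For $t\le2\Lambda h$, one has $\PP(T_\eps\le t)\le\PP(T_{\eps-\delta}\le t+2)+o(1)$.
\end{lemma}

\noindent\textbf{Proof:} Identify $\Sph$ with the set of light rays in Minkowski space. For $w\in\RR^{n+1}$ with $|w|<1$, let $\phi_w$ be the conformal map of $\Sph$ induced by the Lorentz boost with velocity $w$. The cap with center $y$ and radius $r$ corresponds to the spacelike unit vector $(\cos r,y)/\sin r$. Its image is thus a cap whose radius has cotangent
$$\frac{\cos r+\langle w,y\rangle}{\sin r\,\sqrt{1-|w|^2}}.$$
Let $K=X[0,t+1]$. For $w\in\RR^{n+1}$ define
$$f(w)=\inf\frac{\cos r+\langle w,y\rangle}{\sin r},$$
where the infimum is over the open caps disjoint from $K$. Then $f$ is concave, and $f(w)=\sqrt{1-|w|^2}\,\cot\rad(\phi_wK)$ for $|w|<1$. At such $w$ the infimum is attained by some cap, and its center $y$ satisfies $f(w-\gamma y)\le f(w)-\gamma$ for all $\gamma>0$.

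Choose $w$ uniformly in the ball $\mathcal B$ of radius $\sqrt\delta$, independently of $X$. If $\eps-\delta<\rad(\phi_wK)\le\eps$, then $f(w)$ lies in a deterministic interval $(a,a+\gamma]$ with $\gamma\le C\kappa^2\delta$. In that case $w$ belongs to the convex set $\{f>a\}\cap\mathcal B$ and is within distance $\gamma$ of its complement. The surface area of this set is at most that of $\mathcal B$. Hence
\begin{equation}\label{anti}
\PP\big(\eps-\delta<\rad(\phi_wK)\le\eps\big)\le\gamma(n+1)/\sqrt\delta\to0.
\end{equation}

The logarithm of the conformal factor of $\phi_w$ is $O(|w|)$, and so is its gradient. Thus $\phi_w(X)$ is a time change, with speed $1+O(|w|)$, of a Brownian motion $Z$ with a drift of size $O(n|w|)$. The initial density of $Z$ is $1+O(n|w|)$. Since $t\le e^{2\Lambda}$, we have
$$Z[0,t]\subset\phi_wK\subset Z[0,t+2].$$
By Girsanov's theorem and Pinsker's inequality, the laws of $Z$ and $X$ on $[0,t+2]$ differ in total variation by at most $Cn\sqrt{\delta(t+2)}\to0$. Together with (\ref{anti}), this gives
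\begin{align*}
\PP(T_\eps\le t)&\le\PP(\rad(\phi_wK)\le\eps)+o(1)\\
&\le\PP(\rad(\phi_wK)\le\eps-\delta)+o(1)\le\PP(T_{\eps-\delta}\le t+2)+o(1),
\end{align*}
as required. \qed

\noindent\textbf{Proof of proposition \ref{glue}:} Put $L_0=\Lambda^{10}$ and $\tau=\Lambda^2$. We will choose $L$ among the numbers $L_0+k\tau$ with $0\le k<\Lambda^6$.

Let $t$ be one of the $t_j$, and let $N^\pm$ be Poisson with mean $(t\pm h\Lambda^{-1/2})/L_0$. These laws do not depend on $L$. By (\ref{pvalue}), $N^\pm$ independent pieces form a cloud of level $t/h+o(1)$.

Join each piece to the next one by a Brownian bridge of duration $2\tau$. The resulting path has duration $t\pm h\Lambda^{-1/2}+O(h/\Lambda)$ w.h.p., since $L_0/h\le\Lambda^{-10}$. The heat kernel $k_s$ with respect to $\sigma$ satisfies
\begin{equation}\label{heat}
|k_s-1|\le\sum_{j\ge1}(n+1)^je^{-jns/2}\le e^{-s}\qquad(s\ge1),
\end{equation}
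and $N^\pm\le e^{2\Lambda}$ w.h.p. So the joined path is within $o(1)$ in total variation of a stationary Brownian motion of the same duration. Using $N^-$ and the Lipschitz property of $F_L$, we get
$$\PP(T\le t)\ge F_L(t/h)-o(1).$$

For the reverse inequality use $N^+$. Let $Y_1,Y_2,\dots$ be independent stationary Brownian motions. Let $V_L$ be the measure of the set of points at distance more than $\eps-\delta$ from $\bigcup_{i\le N^+}Y_i[0,L]$. Put $v_0=\sigma(B(x,\delta))\ge(\delta/\pi)^n$. If these pieces fail to cover the sphere at radius $\eps$, then $V_L\ge v_0$.

The function $L\mapsto\EE\log(V_L+v_0)$ is non-increasing, and its total decrease is at most $\log(2/v_0)\le C\Lambda^3$. By the pigeonhole principle, one of the admissible values of $L$ satisfies, for all three $t_j$,
$$\EE\,\frac{V_L-V_{L+\tau}}{V_L+v_0}\le\EE\log\frac{V_L+v_0}{V_{L+\tau}+v_0}\le C\Lambda^{-3}.$$
Thus, on the event $V_L\ge v_0$ and up to probability $o(1)$, continuing all the pieces for an additional time $\tau$ removes at most a third of the uncovered volume.

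By (\ref{heat}), given the pieces, the first halves of the bridges are jointly within $o(1)$ in total variation of such continuations. By time reversal, the same estimate applies to the second halves. The bridges therefore remove at most two thirds of the volume, and the joined path fails to cover at radius $\eps-\delta$. Its duration exceeds $t+2$ w.h.p., so
$$\PP(T_{\eps-\delta}\le t+2)\le F_L(t/h)+o(1).$$
Lemma \ref{mobius} completes the proof. \qed

\noindent\textbf{Proof of theorem \ref{gumbel}:} The hypothesis implies $\kappa\ge C_0\sqrt{\log n}$. Apply proposition \ref{glue} at the times $\Lambda h/2$ and $3\Lambda h/2$. By (\ref{window}), $m_n$ lies between them.

Now apply the proposition at the times $m_n-h/\Lambda$, $m_n$ and $m_n+sh$. By theorem \ref{poisson}, the first two times show that $m_n/h=b_L+o(1)$. The third then gives the claimed limit. \qed

Since $|b_L-u_0|\le C_1n$, we have also proved theorem \ref{main} in regime (I).

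\section{Caps Close to a Hemisphere}\label{sechemi}

It remains to treat regime (II), where $\kappa$ may be bounded.

\begin{theorem}\label{near}
If $\kappa_0+1\le\kappa\le C_0\sqrt{\log n}$, then $|T/h-u_0|\le Cn$ w.h.p.
\end{theorem}

We now replace independence by hypercontractivity. By \cite{MW}, the operator $e^{t\Delta/2}$ on $\Sph$ is a contraction from $L^a$ to $L^b$ whenever $1<a\le b$ and $e^{nt}\ge(b-1)/(a-1)$.

\begin{lemma}\label{hyper}
Let $P_1,\dots,P_N$ be consecutive pieces of $X$, separated by gaps of duration $\tau=\kappa/n$. Define $\alpha$ by $1/\alpha=1-2/(1+e^{\kappa/2})$. Then for every $f\ge0$,
$$\EE\prod_{j=1}^Nf(P_j)\le\big(\EE f(P_1)^\alpha\big)^{N/\alpha}.$$
\end{lemma}

\noindent\textbf{Proof:} Let $b=1+e^{\kappa/2}$, and let $a$ be its conjugate exponent. Then $e^{\tau\Delta/2}$ is a contraction from $L^a$ to $L^b$. By H\"older's inequality and stationarity, the operator $g\mapsto\EE_x[f(P_1)g(X_L)]$ has norm at most $\|f\|_\alpha$ from $L^b$ to $L^a$. Compose these operators alternately. \qed

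A second moment argument will produce a hole with a probability that is exponentially small, but at a very small rate. The next lemma turns this into a high probability. Let $Y$ be the stationary Gaussian process in $\RR^{n+1}$ whose coordinates are independent, with covariance $e^{-|s-t|/2}$. Define
$$\mathfrak m(S)=\min_{y\in\Sph}\ \max_{0\le s\le S}\ \langle y,Y_s\rangle.$$

\begin{lemma}\label{boost}
Let $\kappa$ be as in theorem \ref{near}, let $S\le ne^{\kappa^2}$, and let $0<a\le\kappa$. If $\PP(\mathfrak m(S)\le a)\ge e^{-n\kappa^{-17}}$, then $\mathfrak m(S)\le a+\kappa^{-2}$ w.h.p.
\end{lemma}

\noindent\textbf{Proof:} For a probability measure $\mu$ on $[0,S]$, put
$$\|\mu\|^2=\iint e^{-|s-t|/2}\,d\mu(s)\,d\mu(t).$$
By the Gaussian isoperimetric inequality \cite{Bo}, w.h.p.\ $Y$ is within Cameron--Martin distance $\sqrt n\,\kappa^{-5}$ of a path with $\mathfrak m(S)\le a$. In that case there is a unit vector $y$ such that, for every $\mu$,
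$$\int\langle y,Y\rangle\,d\mu\le a+\sqrt n\,\kappa^{-5}\|\mu\|.$$
Suppose in addition that $\mathfrak m(S)>a+\kappa^{-2}$. Then the convex hull of $Y[0,S]$ contains $(a+\kappa^{-2})y$, so this point equals $\int Y\,d\mu$ for some $\mu$. This measure belongs to
$$\mathcal M=\{\mu:\ \|\mu\|\ge\kappa^3/\sqrt n\},$$
and it satisfies $|\int Y\,d\mu|/\|\mu\|\le2\sqrt n\,\kappa^{-2}$. We show that w.h.p.\ no such measure exists.

Let $\Gamma$ be a standard Gaussian vector in $\RR^{n+1}$, and let $Y^{(1)}$ be the first coordinate of $Y$. Gordon's inequality \cite{Go} states that
$$\EE\inf_{\mu\in\mathcal M}\frac{|\int Y\,d\mu|}{\|\mu\|}\ge\EE|\Gamma|-\EE\sup_{\mu\in\mathcal M}\frac{\int Y^{(1)}d\mu}{\|\mu\|}.$$
Divide $[0,S]$ into intervals $I_j$ of length one (the last may be shorter), and let $M_j=\max_{I_j}Y^{(1)}$. We have $\sum_j\mu(I_j)^2\le e^{1/2}\|\mu\|^2$ and $\PP(M_j>x)\le Ce^{-x^2/4}$. By the Cauchy--Schwarz inequality, the expected supremum is at most
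$$4\kappa\cdot\frac{\sqrt n}{\kappa^3}+C\Big(\sum_j\EE(M_j-4\kappa)_+^2\Big)^{1/2}\le5\sqrt n\,\kappa^{-2}.$$
The infimum is $1$-Lipschitz in the Cameron--Martin norm. By Gaussian concentration it exceeds $\sqrt n/2$ w.h.p., which completes the proof. \qed

\noindent\textbf{Proof of theorem \ref{near}:} Let $\Lambda/2\le u\le2\Lambda$. The interval $[0,uh]$ contains $N=\lfloor uh/(L+\tau)\rfloor$ pieces as in lemma \ref{hyper}. By (\ref{pvalue}),
$$Np/\alpha=u\,(1+O(\kappa^{-19})).$$

For the upper bound, apply lemma \ref{hyper} to the functions of lemma \ref{local}, with $\eta=1/\log\kappa$. The probability that $B(x,\ell)$ is not covered at time $uh$ is at most
$$5^n\big(1-p+Cp/\log\kappa\big)^{N/\alpha}\le C^ne^{-u}.$$
A union bound over $\mathcal N$ shows that $T\le(u_0+C_1n)h$ w.h.p.

For the lower bound, take $u=u_0-C_1n$. By (\ref{AB}), a given point is uncovered at time $uh$ with probability at least $e^{-u}/2$. By lemma \ref{hyper}, two points at distance $\theta$ are both uncovered with probability at most
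$$\big(1-p(2-\rho(\theta))\big)^{N/\alpha}\le\exp\big(-2u+u\rho(\theta)+Cu\kappa^{-19}\big).$$
Apply the Cauchy--Schwarz inequality to the uncovered volume, and use (\ref{second}). This gives, throughout regime (II),
\begin{equation}\label{weak}
\PP\big(T>(u_0-C_1n)h\big)\ge e^{-n\kappa^{-18}}.
\end{equation}

We pass to $Y$ through the skew product decomposition
\begin{equation}\label{skew}
Y_s=|Y_s|\;X\Big(\int_0^s|Y_r|^{-2}dr\Big),
\end{equation}
in which $X$ is independent of $|Y|$. Since $ne^{\kappa^2}$ is at most polynomial in $n$, w.h.p.\ $|Y_s|=\sqrt n\,(1+O(n^{-1/3}))$ for all $s\le ne^{\kappa^2}$. This follows from Gaussian concentration and a union bound over a grid of polynomially small mesh. Call this event $\mathcal G$.

Define $\eps_1>\eps$ by $\sqrt n\cot\eps_1=\kappa_1:=\kappa-2\kappa^{-2}$, and set
$$t_1=n\big(\log(\kappa_1\log\kappa_1)-C_1\big)h(\eps_1),\qquad S=nt_1(1-n^{-1/4}).$$
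By (\ref{horder}), $S\le ne^{\kappa^2}$. On $\mathcal G$, the clock in (\ref{skew}) at time $S$ lies between $(1-2n^{-1/4})t_1$ and $t_1$.

Apply (\ref{weak}) at radius $\eps_1$. We have $\sqrt n\cos\eps_1\le\kappa_1$, and $\mathcal G$ is independent of $X$. Hence $\mathfrak m(S)\le\kappa_1(1+n^{-1/4})$ with probability at least $e^{-n\kappa^{-17}}$. By lemma \ref{boost}, $\mathfrak m(S)\le\kappa-\kappa^{-2}/2$ w.h.p.

Now $\sqrt n\cos\eps=\kappa(1+O(\kappa^2/n))$. So on $\mathcal G$, the last bound gives a point $y$ with $\langle y,X_t\rangle<\cos\eps$ for all $t\le(1-2n^{-1/4})t_1$. Finally, (\ref{ratios}) at radius $\eps_1$ gives $h(\eps_1)\ge(1-16/\kappa)h(\eps)$. We conclude that $T/h\ge u_0-Cn$ w.h.p. \qed

\noindent\textbf{Proof of theorem \ref{main} and corollary \ref{cor}:} Passing to subsequences, it only remains to prove the theorem for $\kappa\le\kappa_0+1$. In this range $h\asymp1/n$. Since $T_\eps$ decreases with $\eps$, theorem \ref{near} gives $T\le C$ w.h.p., and the theorem follows.

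By the Markov property and rotation invariance, $\PP(T>kt)\le\PP(T>t)^k$. Hence $\EE[T]\le t/\PP(T\le t)$ for every $t$. If $\kappa\to\infty$, the corollary now follows from theorem \ref{main} and (\ref{hasym}).

If $\kappa$ is bounded, the same argument gives the upper bound, and we need in addition that $T\ge c$ w.h.p. By \cite{Ka}, the probability that the convex hull of $Y[0,an]$ contains the origin tends to $0$ for $a<2$ and to $1$ for $a>2$. By (\ref{skew}), $T_{\pi/2}\to2$ in probability, and $T_\eps\ge T_{\pi/2}$. \qed

\section{Remarks and Further Questions}\label{secremarks}

\subsection{The largest cap missed by the path}

Inverting corollary \ref{cor} gives the angular resolution that a Brownian tour achieves in a prescribed time.

\begin{proposition}
Fix $a>0$. Then, in probability,
$$\frac\pi2-\rad(X[0,n^a])=(1+o(1))\sqrt{\frac{2a\log n}{n}},\qquad\rad(X[0,e^{an}])\to\arcsin(e^{-a}).$$
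\end{proposition}

\subsection{Possible further research}

Theorem \ref{gumbel} says nothing about $\kappa<C_0\sqrt{\log n}$. Some restriction is to be expected, because the absorption time of the Ornstein--Uhlenbeck process has Gaussian fluctuations \cite{Ka}. A heuristic computation, which treats the barycenter of the path as an external field, suggests that $T/h$ has a Gaussian component of size $\sqrt n\,\kappa^3e^{-\kappa^2/2}\log\kappa$. We have not proved this.

\begin{question}
Do the fluctuations change from Gaussian to Gumbel at $\kappa^2=(1+o(1))\log n$?
\end{question}

When $\sqrt n\cot\eps$ tends to a positive constant, we obtain only the order of $T$.

\begin{question}
Does $T$ converge to a constant in this range, and what is the constant?
\end{question}

The Grand Tour is usually run with planar projections, which leads to a last question.

\begin{question}
What are the analogues of theorems \ref{main} and \ref{gumbel} on the Grassmannian of planes in $\RR^n$?
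\end{question}

\end{document}
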